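\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\epsilon}{\varepsilon}

\title[Fronts in a long-range correlated environment]
{F-KPP fronts and Branching Brownian motion\\ in a long-range correlated environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

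\begin{abstract}
We study the F-KPP equation, and the maximum of Branching Brownian motion (BBM), in a one-dimensional stationary random environment. In homogeneous and periodic environments the front trails that of the linearized equation by a logarithmic amount, and Drewitz and Schmitz~('22) proved an $O(\log t)$ bound for $\psi$-mixing environments under a velocity condition. Here we determine, under the same condition, what happens without mixing. For environments built from a Gaussian sequence whose covariance decays as $k^{-\alpha}$ with $\alpha<1$, the lag has order $t^{1-\alpha}$, and its limit law is the energy of the concave majorant of a fractional Brownian motion. The maximum of BBM is governed by the convex minorant of the same path, and so lies at a polynomial distance from the F-KPP front. The lag is $O(\log t)$ for summable covariances, while for $\alpha=1$ the arrival at $n$ is delayed by an explicit multiple of $\log^2 n$. These results follow from a formula for the delay that is valid in every bounded environment.
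\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a locally H\"older function on $\R$ with $0<\xi_-\le\xi\le\xi_+<\infty$. Branching Brownian motion (BBM) in the environment $\xi$ starts from one particle at the origin; particles move as independent Brownian motions, and a particle at $x$ splits into two at rate $\xi(x)$. We write $\mathsf P^\xi$ for its law and $M_t$ for the position of its rightmost particle at time $t$. This process is closely tied to the F-KPP equation
\begin{equation}\label{eq:kpp}
 \frac{\partial w}{\partial t}=\frac12\frac{\partial^2 w}{\partial x^2}+\xi(x)f(w)\,,\qquad w(0,x)=\one_{\{x\le0\}}\,,
\end{equation}
where $f\in C^1([0,1])$ satisfies, for some $A,\gamma>0$,
\begin{equation}\label{eq:f}
 f(0)=f(1)=0\,,\qquad 0<f(w)\le w\ \text{ and }\ f(w)\ge w-Aw^{1+\gamma}\ \text{ on }(0,1)\,.
\end{equation}
Indeed, by McKean's representation~\cite{McKean}, if $f(w)=w(1-w)$ then $w(t,x)$ is the probability that a BBM started at $x$ has a particle in $(-\infty,0]$ at time $t$. The linearization of \eqref{eq:kpp} is the parabolic Anderson model
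\begin{equation}\label{eq:pam}
 \frac{\partial u}{\partial t}=\frac12\frac{\partial^2 u}{\partial x^2}+\xi(x)u\,,\qquad u(0,x)=\one_{\{x\le0\}}\,,
\end{equation}
and the fronts of the two equations are
\[
 m(t):=\sup\{x: w(t,x)\ge\tfrac12\}\,,\qquad \bar m(t):=\sup\{x:u(t,x)\ge\tfrac12\}\,.
\]

When $\xi\equiv1$, Bramson~\cite{Bramson78,Bramson83} showed that $\bar m(t)-m(t)=\frac1{\sqrt2}\log t+O(1)$ and that $M_t-m(t)$ is tight. The logarithmic delay was extended to periodic $\xi$ by Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR}, and the limit laws for $M_t$ in that setting were found by Lubetzky, Thornett and Zeitouni~\cite{LTZ}.

For stationary ergodic $\xi$, it goes back to G\"artner and Freidlin~\cite{GF,Freidlin} that both fronts have the same deterministic speed. Finer results have all assumed weak dependence. Nolen~\cite{Nolen} proved a central limit theorem for supercritical fronts. \v Cern\'y and Drewitz~\cite{CD} treated branching random walk in an i.i.d.\ environment, and remarked that they presume independence can be relaxed. Drewitz and Schmitz~\cite{DS} then proved, for $\psi$-mixing environments satisfying a velocity condition, that almost surely
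\begin{equation}\label{eq:log}
 \bar m(t)-m(t)=O(\log t)\,,
\end{equation}
and that both fronts obey a Brownian invariance principle. See \cite{CDO,CeDa} for tightness of the maximum, \cite{CDS,DHH} for the width of the front, and~\cite{MBB} for a recent numerical study, which asks for a more accurate description of the front position. These works leave open whether \eqref{eq:log} survives once mixing is dropped, and what replaces it if it does not. We answer both questions.

Our results are stated in terms of the following quantities. Let $B$ be a Brownian motion, started at $x$ under $\bP_x$, and let $T_y$ be its hitting time of $y$. For $k\in\Z$, $\eta>\xi_+$ and $0<\beta<1/\xi_+$, set
\begin{equation}\label{eq:mu}
 \mu_k(\eta):=-\log\bE_k\Big[e^{\int_0^{T_{k-1}}(\xi(B_s)-\eta)ds}\Big]\,,\qquad F_k(\beta):=\beta\mu_k(1/\beta)\,.
\end{equation}
Each $F_k$ is strictly concave (Lemma~\ref{lem:F}). When $\xi$ is random and stationary under integer shifts, with law $\P$, the velocity condition of \cite{CD,DS} takes the form
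\begin{equation}\label{eq:vel}
 \bar F:=\E F_1\ \text{ attains its maximum at some }\beta^*\in(0,1/\xi_+)\,.
\end{equation}
It always holds if $\xi_+<2\xi_-$, again by Lemma~\ref{lem:F}. We put $v^*:=1/\bar F(\beta^*)$ and $\kappa:=-\bar F''(\beta^*)>0$.

Our main example is the standard model of long-range dependence. Let $(X_k)_{k\in\Z}$ be a centered stationary Gaussian sequence with covariance $\rho$, where $\rho(0)=1$, and let
\begin{equation}\label{eq:model}
 \xi(x)=\sum_{k\in\Z}\Phi(X_k)\chi(x-k)\,.
\end{equation}
Here $\Phi:\R\to[\xi_-,\xi_+]$ is $C^1$, nondecreasing and nonconstant, with bounded derivative, and $\chi\ge0$ is Lipschitz and compactly supported, with $\sum_k\chi(\cdot-k)\equiv1$. (A uniform random shift makes $\xi$ stationary on $\R$; given the shift, it is again of this form.) Writing $\partial_j=\partial/\partial X_j$, define
\[
 \theta_0:=-\sum_{j\in\Z}\E\,\partial_jF_1(\beta^*)\,,\qquad \theta_1:=-\sum_{j\in\Z}\E\,\partial_jF_1'(\beta^*)\,;
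\]
both are positive and finite (Lemma~\ref{lem:local}). Finally, for $z\in C[0,1]$ with $z(0)=0$ and least concave majorant $\hat z$, let
\[
 \cE(z):=\int_0^1\big(\hat z'(s)-z(1)\big)^2ds\,.
\]

\begin{maintheorem}\label{thm:main}
Let $\xi$ be given by \eqref{eq:model} and satisfy \eqref{eq:vel}, and suppose $\rho(k)\sim c_\rho k^{-\alpha}$ with $c_\rho>0$ and $0<\alpha<1$. Let $W$ be a standard fractional Brownian motion of Hurst index $H=1-\alpha/2$. Then, under the joint law of the environment and the BBM,
\[
 \left(\frac{\bar m(t)-v^*t}{t^{H}},\ \frac{\bar m(t)-m(t)}{t^{1-\alpha}},\ \frac{\bar m(t)-M_t}{t^{1-\alpha}}\right)\Rightarrow\big(b_0W_1,\ b_1\cE(W),\ b_1\cE(-W)\big)
\]
as $t\to\infty$, where
\[
 b_0=\sigma\theta_0(v^*)^{1+H}\,,\qquad b_1=\frac{\sigma^2\theta_1^2(v^*)^{2H}}{2\kappa}\,,\qquad\sigma^2=\frac{2c_\rho}{(1-\alpha)(2-\alpha)}\,.
\]
Moreover, $0<\cE(W)<\infty$ almost surely, and $\cE(W)-\cE(-W)$ takes both signs with positive probability.
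\end{maintheorem}

\noindent Thus \eqref{eq:log} fails in stationary ergodic environments, even when $\xi_+/\xi_-$ is arbitrarily close to $1$, and every exponent in $(0,1)$ occurs. The F-KPP front and the maximum of BBM, which stay at a tight distance in the homogeneous case, separate polynomially, and either one may lead.

The threshold for this behavior is $\alpha=1$. Denote the arrival times of the fronts by $\tau(n):=\inf\{t:m(t)\ge n\}$ and $\bar\tau(n):=\inf\{t:\bar m(t)\ge n\}$.

\begin{maintheorem}\label{thm:log}
Let $\xi$ be given by \eqref{eq:model} and satisfy \eqref{eq:vel}.
\begin{enumerate}[(i)]
\item If $\sum_k|\rho(k)|<\infty$, there is a constant $C$ such that, almost surely for all large $t$, both $m(t)$ and the median of $M_t$ under $\mathsf P^\xi$ are within $C\log t$ of $\bar m(t)$.
\item If $\rho(k)\sim c_\rho/k$ with $c_\rho>0$, then
\[
 \frac{\tau(n)-\bar\tau(n)}{\log^2n}\to\frac{c_\rho\theta_1^2}{2\kappa}\qquad\text{in probability.}
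\]
\end{enumerate}
\end{maintheorem}

\noindent Part (i) is not contained in \cite{DS}, since a Gaussian sequence is $\psi$-mixing only when its covariance has finite range \cite[\S17.3]{IL}. In part (ii) we treat arrival times only, and not positions at a fixed time.

Both theorems rest on a deterministic result. Set $\beta_-:=1/(3\xi_+)$, fix $\beta_+\in(\beta_-,1/\xi_+)$, and let $J:=[\beta_-,\beta_+]$. Under \eqref{eq:vel} we always take $\beta_+>\beta^*$. With $G_j(\beta):=\sum_{k=1}^jF_k'(\beta)$ and $G_0:=0$, define
\begin{align}
 D_n&:=\max_{\beta\in J}\sum_{k=1}^nF_k(\beta)\,,\qquad R_n:=\max_{0\le j\le n}\max\big\{G_j(\beta_+),\,G_n(\beta_+)-G_j(\beta_+)\big\}\,,\nonumber\\
 \Delta_n&:=\int_J\Big(\min\{0,G_n(\beta)\}-\min_{0\le j\le n}G_j(\beta)\Big)d\beta\,,\label{eq:Delta}\\
 \widetilde\Delta_n&:=\int_J\Big(\max_{0\le j\le n}G_j(\beta)-\max\{0,G_n(\beta)\}\Big)d\beta\,.\nonumber
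\end{align}

\begin{maintheorem}\label{thm:det}
Let $\xi$ be any environment with values in $[\xi_-,\xi_+]$, let $n\ge2$ and $\epsilon\in(0,\frac12)$, and let $(g(t,x),\Delta)$ be one of the pairs
\[
 \big(u(t,x),0\big)\,,\qquad\big(w(t,x),\Delta_n\big)\,,\qquad\big(\mathsf P^\xi(M_t\ge x),\widetilde\Delta_n\big)\,.
\]
Then, for a constant $C$ depending only on $\xi_\pm,\beta_+,f$ and $\epsilon$,
\begin{align*}
 \sup_{x\ge n}g(t,x)&\le\epsilon&&\text{for }\ 0\le t\le D_n+\Delta-C\,,\\
 g(t,n)&\ge1-\epsilon&&\text{for }\ t\ge D_n+\Delta+C\big(\log n+\sqrt{\Delta\log n}+R_n\big)\,.
\end{align*}
\end{maintheorem}

\noindent The term $R_n$ vanishes if $\xi_+<2\xi_-$ and $\beta_+=1/(2\xi_-)$, and it is tight in any stationary ergodic environment satisfying \eqref{eq:vel}. In these cases $\Delta_n$ gives the delay to leading order whenever it is much larger than $\log n$.

The proof combines several known techniques. Exponential tilting of passage times is the basic tool of \cite{GF,CD,DS}. As in \cite{LTZ}, we impose barriers on the random walk formed by the centered passage times between integers. The use of the Feynman--Kac formula along paths that stay ahead of the front is due to Bramson~\cite{Bramson83}. Optimization over monotone tilts is familiar from generalized random energy models~\cite{BK} and time-inhomogeneous branching random walks~\cite{FZ,Mallein}, and the role of a quenched random wall was identified by Mallein and Mi\l o\'s~\cite{MM} for environments that are i.i.d.\ in time. The energy of concave majorants of Brownian motion is studied in~\cite{LN}. The new step is an estimate, valid for arbitrary $\xi$, in which the error of the monotone-tilt bound is controlled by the square root of its gain over a constant tilt.

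The paper is organized as follows. Section~\ref{sec:prelim} collects facts on tilting and a barrier estimate, whose proof is deferred to Appendix~\ref{app}. Section~\ref{sec:arrival} proves Theorem~\ref{thm:det}. Theorems~\ref{thm:main} and~\ref{thm:log} are deduced from it in Section~\ref{sec:main}, and Section~\ref{sec:ext} treats general stationary ergodic environments.

\section{Preliminaries}\label{sec:prelim}

We use $c,C$ for positive constants whose values may change between occurrences. Until the end of Section~\ref{sec:arrival} they depend only on $\xi_\pm,\beta_+,f$ and $\epsilon$.

We will repeatedly use the comparison principle, and the Feynman--Kac formula in the following form: if $g$ solves $g_t=\frac12g_{xx}+rg$ with $r=r(t,x)$ bounded and with bounded initial data, then for every stopping time $\varsigma\le t$,
\begin{equation}\label{eq:FK}
 g(t,x)=\bE_x\Big[e^{\int_0^\varsigma r(t-s,B_s)ds}\,g(t-\varsigma,B_\varsigma)\Big]\,.
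\end{equation}
For \eqref{eq:pam} one has $r=\xi$, and for \eqref{eq:kpp} one has $r=\xi f(w)/w\in[0,\xi]$.

\subsection{Tilting the passage times}
For $\eta>\xi_+$, let $\psi$ be the positive solution of $\frac12\psi''+\xi\psi=\eta\psi$ that decays at $+\infty$, and put $p(x,\eta):=-\psi'(x)/\psi(x)$. Then
\begin{equation}\label{eq:psi}
 \bE_x\Big[e^{\int_0^{T_y}(\xi(B_s)-\eta)ds}\Big]=\frac{\psi(x)}{\psi(y)}=e^{-\int_y^xp(z,\eta)dz}\qquad(y\le x)\,.
\end{equation}
In particular $\mu_k(\eta)=\int_{k-1}^kp(x,\eta)dx$. Comparing with constant environments in \eqref{eq:psi} gives
\[
 p_-:=\sqrt{2(\eta-\xi_+)}\ \le\ p\ \le\ p_+:=\sqrt{2(\eta-\xi_-)}\,.
\]
Moreover $p_x=p^2-2(\eta-\xi)$. If $\hat p$ corresponds to another pair $(\hat\eta,\hat\xi)$, then $p-\hat p$ is a bounded solution of a linear equation, whence
\begin{equation}\label{eq:diff}
 p(x)-\hat p(x)=2\int_x^\infty\big[(\eta-\xi(y))-(\hat\eta-\hat\xi(y))\big]e^{-\int_x^y(p+\hat p)}dy\,.
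\end{equation}

\begin{lemma}\label{lem:F}
For $\beta=1/\eta\in J$, the numbers $F_k(\beta)$, $-F_k''(\beta)$, $\mu_k'(\eta)$ and $-\mu_k''(\eta)$ lie in $[c,C]$, and $|F_k'(\beta)|+|F_k'''(\beta)|\le C$. Furthermore, on $(0,1/\xi_+)$ one has $F_k''<0$, with $F_k'(\beta)>0$ for $\beta<1/(2\xi_+)$ and $F_k'(\beta)\le0$ for $\beta\ge1/(2\xi_-)$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff},
\begin{equation}\label{eq:peta}
 p_\eta(x)=2\int_x^\infty e^{-2\int_x^yp}dy\,,\qquad p_{\eta\eta}(x)=-4\int_x^\infty\Big(\int_x^yp_\eta\Big)e^{-2\int_x^yp}dy\,.
\end{equation}
Thus $p_\eta\in[p_+^{-1},p_-^{-1}]$ and $-p_{\eta\eta}\in[p_+^{-3},p_-^{-3}]$, and a further differentiation bounds $p_{\eta\eta\eta}$. The bounds follow, because
\begin{equation}\label{eq:Fprime}
 F_k'(\beta)=\mu_k(\eta)-\eta\mu_k'(\eta)\,,\qquad F_k''(\beta)=\eta^3\mu_k''(\eta)\,.
\end{equation}
Finally, $p_--\eta/p_-\le F_k'(\beta)\le p_+-\eta/p_+$. The left side is positive for $\eta>2\xi_+$, and the right side is nonpositive for $\eta\le2\xi_-$.
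\end{proof}

Given $\beta_1,\dots,\beta_n\in J$, write $\eta_k=1/\beta_k$. For a Brownian motion started at $n$, let $\zeta_k:=T_{k-1}-T_k$, and define a probability measure $\bQ$ on paths stopped at $T_0$ by
\begin{equation}\label{eq:Q}
 \frac{d\bQ}{d\bP_n}=\exp\Big(\int_0^{T_0}\xi(B_s)ds-\sum_{k=1}^n\big(\eta_k\zeta_k-\mu_k(\eta_k)\big)\Big)\,.
\end{equation}
By the strong Markov property, the $\zeta_k$ are independent under $\bQ$, with $\bE^{\bQ}e^{\lambda\zeta_k}=e^{\mu_k(\eta_k)-\mu_k(\eta_k-\lambda)}$ for $\lambda<\eta_k-\xi_+$. Hence $\zeta_k$ has mean $\mu_k'(\eta_k)$, variance $-\mu_k''(\eta_k)\in[c,C]$, and third moment at most $C$.

\subsection{Barrier and growth estimates}
Throughout, $d_k:=\min\{k,n-k\}$. The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:barrier}
Let $Y_1,\dots,Y_n$, $n\ge2$, be independent centered random variables with $\Var Y_k\ge c$ and $E|Y_k|^3\le C$. There is $K\ge1$, depending only on $c$ and $C$, such that
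\[
 P\Big(-K\le\sum_{i\le k}Y_i\le K\sqrt{1+d_k}\ \text{ for all }0\le k\le n\Big)\ge n^{-K}\,.
\]
\end{lemma}

The next lemma turns a weak lower bound on a solution into a bound on the arrival time.

\begin{lemma}\label{lem:growth}
Let $g\in\{u,w\}$. If $g(t,n)\ge e^{-L}$ with $t,L\ge1$, then $g(s,n)\ge1-\epsilon$ for all $s\ge t+CL$.
\end{lemma}

\begin{proof}
Define $\ell$ by $\pi^2/(8\ell^2)=\xi_-/4$, and let $q_s$ be the heat kernel. By \eqref{eq:FK},
\[
 g(t,n)\le e^{\xi_+}\!\int q_1(n,z)g(t-1,z)dz\,,\qquad g(t+1,y)\ge\int q_2(y,z)g(t-1,z)dz\,.
\]
Since $q_2(y,\cdot)\ge c\,q_1(n,\cdot)$ for $|y-n|\le\ell$, we get $g(t+1,\cdot)\ge ce^{-L}\one_{[n-\ell,n+\ell]}$. Therefore $g(t+1+s,\cdot)$ dominates the solution $g_0(s,\cdot)$ of \eqref{eq:kpp} with $\xi\equiv\xi_-$ and these initial data.

Choose $\delta>0$ with $f(w)\ge w/2$ on $[0,\delta]$, and assume as we may that $c\le\delta$. The function $ce^{-L+\xi_-s/4}\cos\frac{\pi(y-n)}{2\ell}$ is a subsolution on $|y-n|\le\ell$ as long as it does not exceed $\delta$. So at some time $s\le CL$ we have $g_0(s,y)\ge\delta\cos\frac{\pi(y-n)}{2\ell}$ on this interval. The solution started from this fixed profile converges to $1$ locally uniformly~\cite{AW}, which completes the proof.
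\end{proof}

\section{Estimates on the arrival time}\label{sec:arrival}

In this section we prove Theorem~\ref{thm:det}. The linear equation is controlled by a single tilt. For the nonlinear one, the bound $w\le1$ allows us to lower the tilt $\eta$ as the front advances, and $\Delta_n$ is what is gained by doing so optimally.

\subsection{The optimal tilt}
We begin by identifying $\Delta_n$, using the level-set decomposition familiar from isotonic regression~\cite{BBBB}.

\begin{lemma}\label{lem:layer}
The maximum of $\sum_{k=1}^nF_k(\beta_k)$ over nondecreasing sequences in $J$ is $D_n+\Delta_n$. Over nonincreasing sequences it is $D_n+\widetilde\Delta_n$.
\end{lemma}

\begin{proof}
For a nondecreasing sequence, put $j(\beta):=\#\{k:\beta_k\le\beta\}$. Then
\begin{equation}\label{eq:layer}
 \sum_{k=1}^nF_k(\beta_k)=\sum_{k=1}^nF_k(\beta_-)+\int_J\big(G_n(\beta)-G_{j(\beta)}(\beta)\big)d\beta\,.
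\end{equation}
Up to finitely many values of $\beta$, every nondecreasing function $j:J\to\{0,\dots,n\}$ arises in this way. For $i<j$, the difference $G_j(\beta)-G_i(\beta)$ is decreasing in $\beta$. Hence the largest minimizer of $j\mapsto G_j(\beta)$ is nondecreasing in $\beta$, and the maximum of the integral in \eqref{eq:layer} is $\int_J(G_n-\min_jG_j)$.

Constant sequences correspond to $j(\beta)\in\{0,n\}$, and for them the maximum is $\int_J(G_n-\min\{0,G_n\})$. Subtracting gives the first claim. The second follows by reversing the order of the indices.
\end{proof}

From now on, $(\beta_k)$ is the maximizing nondecreasing sequence, $\beta^0$ is the maximizer in the definition of $D_n$, and $\eta_k=1/\beta_k$, $\eta^0=1/\beta^0$. The maximizers are unique by strict concavity. Note that $3\xi_+\ge\eta_1\ge\dots\ge\eta_n>\xi_+$. Define
\[
 S_k:=\sum_{j\le k}F_j(\beta_j)\,,\qquad U_k:=\sum_{j\le k}\mu_j'(\eta_j)\,,\qquad \Lambda_k:=S_k-U_k=\sum_{j\le k}\beta_jF_j'(\beta_j)\,,
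\]
where the last equality is due to \eqref{eq:Fprime}. Thus $S_n=D_n+\Delta_n$.

\begin{lemma}\label{lem:kkt}
One has $\Lambda_k\ge0$ for all $k$, with equality if $k<n$ and $\beta_k<\beta_{k+1}$. Moreover $\Lambda_n\le\beta_+R_n$, and
\begin{equation}\label{eq:l2}
 \sum_{k=1}^n(\beta_k-\beta^0)^2\le C\Delta_n\,.
\end{equation}
\end{lemma}

\begin{proof}
Let $(i,j]$ be a maximal block of indices on which the sequence is constant, with value $\beta$. We claim that $\sum_{i<k\le l}F_k'(\beta)\ge0$ for $i<l\le j$. If $\beta>\beta_-$, this holds because the sequence may be lowered slightly on $(i,l]$. If $\beta=\beta_-$, it holds by Lemma~\ref{lem:F}.

If $\beta<\beta_+$, the sequence may also be raised on all of $(i,j]$, so the sum over the whole block vanishes. Only the last block can have $\beta=\beta_+$, and the sum over it is then at most $R_n$. This proves the statements on $\Lambda$.

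For \eqref{eq:l2}, note that the derivative of $\sum_kF_k(\beta_k)$ at the maximizer, in the direction of the constant sequence $\beta^0$, is nonpositive. As $F_k''\le-c$, this gives $D_n\le S_n-\frac c2\sum_k(\beta_k-\beta^0)^2$.
\end{proof}

\subsection{Upper and lower bounds}
For $L\ge0$, let $w^L$ solve \eqref{eq:kpp} with initial data $e^{-3\xi_+L}\one_{\{x\le0\}}$, so that $w^L\le w^0=w$.

\begin{lemma}\label{lem:upper}
With $\eta_0:=\eta_1$, for all $0\le k\le n$, $x\ge k$ and $t\ge0$,
\[
 w^L(t,x)\le\exp\big(-\eta_k(S_k+L-t)_+\big)\,.
\]
\end{lemma}

\begin{proof}
For $k=0$, use $w^L\le1$ and $w^L\le e^{\xi_+t-3\xi_+L}\le e^{\eta_1(t-L)}$. Suppose the claim holds for $k-1$. Since $\eta_k\le\eta_{k-1}$, it implies
\[
 w^L(s,k-1)\le e^{\eta_k(s-L-S_{k-1})}\qquad\text{for all }s\ge0\,.
\]
Apply \eqref{eq:FK} with $\varsigma=T_{k-1}\wedge t$. The initial data vanish on $(0,\infty)$, so for $x\ge k$, by \eqref{eq:psi},
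\[
 w^L(t,x)\le e^{\eta_k(t-L-S_{k-1})}\,\bE_x\Big[e^{\int_0^{T_{k-1}}(\xi(B_s)-\eta_k)ds}\Big]\le e^{\eta_k(t-L-S_{k-1})-\mu_k(\eta_k)}\,.
\]
The right side equals $e^{\eta_k(t-L-S_k)}$. Together with $w^L\le1$, this completes the induction.
\end{proof}

For the lower bound, we use paths along which Lemma~\ref{lem:upper} makes the nonlinearity negligible.

\begin{proposition}\label{prop:lower}
There is a time $t\in[1,S_n+C]$ at which
\[
 w(t,n)\ge\exp\Big(-C\big(\log n+\sqrt{\Delta_n\log n}+R_n\big)\Big)\,.
\]
\end{proposition}

\begin{proof}
Start the Brownian motion at $n$, and let
\[
 Z_k:=T_k-(U_n-U_k)=\sum_{j>k}\big(\zeta_j-\mu_j'(\eta_j)\big)\,.
\]
By Lemma~\ref{lem:barrier}, applied under $\bQ$ with the indices reversed, the event
\[
 \cC:=\big\{-K\le Z_k\le K\sqrt{1+d_k}\ \text{ for all }0\le k\le n\big\}
\]
satisfies $\bQ(\cC)\ge n^{-K}$. Put $t:=U_n+K$. Then $t\le Cn$, and $t\le S_n+K$ by Lemma~\ref{lem:kkt}. On $\cC$ we have $T_0\le t$.

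On $\cC$, for $s\in[T_k,T_{k-1}]$, we have $B_s\ge k-1$ and, because $U_k\le S_k$,
\[
 t-s\le U_k+K-Z_k\le S_k+2K\le S_{k-1}+C\,.
\]
Lemma~\ref{lem:upper} therefore gives $w^L(t-s,B_s)\le Ce^{-\xi_+L}$ for all $s\le T_0$. Take $L=C_1\log n$, with $C_1$ large enough that, by \eqref{eq:f}, on $\cC$,
\[
 \int_0^{T_0}\xi(B_s)\frac{f(w^L)}{w^L}(t-s,B_s)\,ds\ge\int_0^{T_0}\xi(B_s)ds-1\,.
\]
By \eqref{eq:FK} we also have $w^L(s,0)\ge\frac12e^{-3\xi_+L}$ for every $s\ge0$. Applying \eqref{eq:FK} to $w^L$ with $\varsigma=T_0\wedge t$, and then \eqref{eq:Q}, we obtain
\begin{equation}\label{eq:lower1}
 w(t,n)\ge n^{-C}\,\bE_n\Big[e^{\int_0^{T_0}\xi(B_s)ds};\cC\Big]=n^{-C}\,\bE^{\bQ}\Big[e^{\sum_k(\eta_k\zeta_k-\mu_k(\eta_k))};\cC\Big]\,.
\end{equation}

Now $\eta_k\zeta_k-\mu_k(\eta_k)=\eta_k(Z_{k-1}-Z_k)-\eta_k(\Lambda_k-\Lambda_{k-1})$. We sum by parts, using $Z_n=\Lambda_0=0$ and the fact that $(\eta_k-\eta_{k+1})\Lambda_k=0$ for $1\le k<n$. This gives
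\begin{equation}\label{eq:parts}
 \sum_{k=1}^n\big(\eta_k\zeta_k-\mu_k(\eta_k)\big)=\eta_1Z_0-\sum_{k=1}^{n-1}(\eta_k-\eta_{k+1})Z_k-\eta_n\Lambda_n\,.
\end{equation}
The differences $\eta_k-\eta_{k+1}$ are nonnegative and have sum at most $C$. Hence on $\cC$ the right side of \eqref{eq:parts} is at least
\[
 -C-CR_n-K\sum_{k=1}^{n-1}(\eta_k-\eta_{k+1})\sqrt{d_k}\,.
\]
Since $d_0=d_n=0$, a second summation by parts, Cauchy--Schwarz and \eqref{eq:l2} yield
\[
 \sum_{k=1}^{n-1}(\eta_k-\eta_{k+1})\sqrt{d_k}=\sum_{k=1}^n(\eta_k-\eta^0)\big(\sqrt{d_k}-\sqrt{d_{k-1}}\big)\le C\sqrt{\Delta_n\log n}\,.
\]
Inserting these bounds and $\bQ(\cC)\ge n^{-K}$ into \eqref{eq:lower1} proves the proposition.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:det}}]
For $w$, the first inequality is Lemma~\ref{lem:upper} with $L=0$ and $k=n$. The second follows from Proposition~\ref{prop:lower} and Lemma~\ref{lem:growth}.

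For $u$, use the constant sequence $\beta_k\equiv\beta^0$, for which $S_n=D_n$. Since $u(s,0)\le e^{\eta^0s}$, \eqref{eq:FK} and \eqref{eq:psi} give $u(t,x)\le e^{\eta^0(t-D_n)}$ for $x\ge n$. Next, $G_n(\beta^0)\ge0$, with equality unless $\beta^0=\beta_+$, so again $0\le\Lambda_n\le\beta_+R_n$. At $t=U_n+K\le D_n+K$, \eqref{eq:FK} and $u(s,0)\ge\frac12$ give
\[
 u(t,n)\ge\tfrac12\,\bE^{\bQ}\big[e^{\eta^0(Z_0-\Lambda_n)};\cC\big]\ge e^{-C(\log n+R_n)}\,,
\]
and Lemma~\ref{lem:growth} applies.

For BBM, McKean's representation shows that $\mathsf P^\xi(M_t\ge n)$ is the value at $(t,n)$ of the solution to \eqref{eq:kpp} with $f(w)=w(1-w)$ in the reflected environment $\xi(n-\cdot)$. It remains to compute the quantities \eqref{eq:Delta} for that environment, which we mark with a superscript $\circ$.

Let $\tilde p$ be the logarithmic derivative of the positive solution of $\frac12\psi''+\xi\psi=\eta\psi$ that decays at $-\infty$. Then $p^\circ(x)=\tilde p(n-x)$ and $\tilde p_x=2(\eta-\xi)-\tilde p^2$. Adding the equation for $p$ gives $p-\tilde p=\partial_x\log(p+\tilde p)$. Therefore
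\[
 F^\circ_{n+1-k}(\beta)=F_k(\beta)-Q(k,\beta)+Q(k-1,\beta)\,,\qquad Q(x,\beta):=\beta\log(p+\tilde p)(x,1/\beta)\,.
\]
Both $Q$ and $\partial_\beta Q$ are bounded on $\R\times J$. So $D_n^\circ=D_n+O(1)$, and $G^\circ_j=G_n-G_{n-j}+O(1)$ uniformly on $J$. Hence $R_n^\circ=R_n+O(1)$ and $\Delta_n^\circ=\widetilde\Delta_n+O(1)$, and the claim follows from the one for $w$.
\end{proof}

\section{Proof of the Main Results}\label{sec:main}

Constants may now also depend on the law of $\xi$. We assume \eqref{eq:vel}, so that $\beta^*$ is interior to $J$ by Lemma~\ref{lem:F}, and we write
\[
 A_n:=\sum_{k=1}^nF_k(\beta^*)\,,\qquad G_j:=G_j(\beta^*)\,,\qquad G^*_j:=\max\{|G_j|,\,|G_n-G_{n-j}|\}\,.
\]
Note that $\E A_n=n/v^*$ and $\E G_j=0$.

\subsection{The delay as an energy}
This subsection is deterministic. At $\beta=\beta^*+\delta$, the integrands of $\Delta_n$ and $\widetilde\Delta_n$ are both at most
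\begin{equation}\label{eq:dom}
 \max_{0\le j\le n}\big(G_j^*-c|\delta|j\big)\,.
\end{equation}
Indeed, the integrand of $\Delta_n$ is at most $\max_j(-G_j(\beta))$, and also at most $\max_j(G_n(\beta)-G_{n-j}(\beta))$. Use the first bound if $\delta<0$ and the second if $\delta>0$, together with $F_k''\le-c$. The argument for $\widetilde\Delta_n$ is symmetric.

The functional $\cE$ has a representation of the same type. Since $\max_s(z(s)-as)=\int_0^1(\hat z'-a)_+$ and $\int_0^1\hat z'=z(1)$, Fubini's theorem gives
\begin{equation}\label{eq:E}
 \tfrac12\cE(z)=\int_\R\Big(\max_{0\le s\le1}\big(z(s)-as\big)-\max\{0,z(1)-a\}\Big)da\,.
\end{equation}
Fix $\frac12<h<H<1$, and let $\mathcal K_\Gamma$ be the set of $z\in C[0,1]$ with $|z(s)|\le\Gamma s^h$ and $|z(1)-z(1-s)|\le\Gamma s^h$ for all $s$. On $\mathcal K_\Gamma$ the integrand in \eqref{eq:E} is at most
\begin{equation}\label{eq:tail}
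 \max_{s\ge0}\big(\Gamma s^h-|a|s\big)\le\Gamma^{1/(1-h)}|a|^{-h/(1-h)}\,,
\end{equation}
which is integrable at infinity. Thus $\cE$ is finite on $\mathcal K_\Gamma$, and uniformly continuous there in the supremum norm.

Let $z_n$ be the linear interpolation of $j/n\mapsto n^{-H}G_j$, and let
\[
 \omega_n:=\frac1n\max_{j\le n}\Big|\sum_{k\le j}\big(F_k''(\beta^*)+\kappa\big)\Big|\,.
\]
In an ergodic environment, $\omega_n\to0$ almost surely.

\begin{lemma}\label{lem:scaling}
Fix $\Gamma$. As $n\to\infty$ and $\omega_n\to0$, uniformly over environments with $z_n\in\mathcal K_\Gamma$,
\[
 \frac{2\kappa}{n^{2H-1}}\big(D_n-A_n,\ \Delta_n,\ \widetilde\Delta_n\big)=\big(z_n(1)^2,\ \cE(-z_n),\ \cE(z_n)\big)+o(1)\,.
\]
\end{lemma}

\begin{proof}
Substitute $\beta=\beta^*+an^{H-1}/\kappa$ in \eqref{eq:Delta}. By Taylor's formula and Lemma~\ref{lem:F},
\begin{equation}\label{eq:taylor}
 n^{-H}G_j(\beta)=z_n(j/n)-aj/n+O\big(|a|\omega_n+a^2n^{H-1}\big)\,.
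\end{equation}
So, for bounded $a$, the integrand of $\widetilde\Delta_n$ divided by $n^H$ is uniformly close to the integrand of \eqref{eq:E} for $z_n$. By \eqref{eq:dom} and \eqref{eq:tail}, large $|a|$ contribute uniformly little to both integrals. This proves the claim for $\widetilde\Delta_n$. The claim for $\Delta_n$ follows in the same way, after changing the signs of $z_n$ and $a$.

Finally, $F_k''\le-c$ implies $|\beta^0-\beta^*|\le C|G_n|/n\le C\Gamma n^{H-1}$. For $\delta$ of this order,
\[
 \sum_{k=1}^nF_k(\beta^*+\delta)=A_n+\delta G_n-\tfrac12\big(\kappa+O(\omega_n+|\delta|)\big)n\delta^2\,.
\]
Maximizing over $\delta$ gives the claim for $D_n$.
\end{proof}

\subsection{Gaussian estimates}
For the rest of this section, $\xi$ is given by \eqref{eq:model}. We let $\varphi_k$ stand for either $F_k(\beta)$ or $F_k'(\beta)$, with $\beta\in J$ fixed.

\begin{lemma}\label{lem:local}
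One has $-Ce^{-c|j-k|}\le\partial_j\varphi_k\le0$, and $\theta:=-\sum_j\E\,\partial_j\varphi_1>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:diff} and \eqref{eq:peta},
\begin{align*}
 \partial_jp(x)&=-2\Phi'(X_j)\int_x^\infty\chi(y-j)e^{-2\int_x^yp}dy\le0\,,\\
 \partial_jp_\eta(x)&=-4\int_x^\infty\Big(\int_x^y\partial_jp\Big)e^{-2\int_x^yp}dy\ge0\,.
\end{align*}
Both are $O(e^{-c|j-x|})$. For $j$ far enough to the right of $x$, the first has strictly negative mean, because $\E\Phi'(X_j)>0$. The claims follow from $F_k=\beta\mu_k$ and \eqref{eq:Fprime}.
\end{proof}

We will use the Gaussian Poincar\'e and concentration inequalities~\cite[Ch.~1]{Bogachev}. For a $C^1$ function $Y$ of $X$, they state that
\begin{equation}\label{eq:poincare}
 \Var Y\le\E\sum_{i,j}\rho(i-j)\,\partial_iY\partial_jY\,,
\end{equation}
and that if $\sum_{i,j}|\rho(i-j)\,\partial_iY\partial_jY|\le s^2$ everywhere, then
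\begin{equation}\label{eq:conc}
 \P(|Y-\E Y|>r)\le2e^{-r^2/(2s^2)}\,.
\end{equation}
These finite-dimensional inequalities extend to the functions below by setting distant coordinates to zero and passing to the limit. This is justified by \eqref{eq:diff} and Lemma~\ref{lem:local}.

Set $V(\ell):=\ell^{2-\alpha}$ if $\alpha<1$, $V(\ell):=\ell\log(2\ell)$ if $\alpha=1$, and $V(\ell):=\ell$ if $\rho$ is summable. In all three cases $\rho(k)\to0$, so $X$ is mixing in the sense of ergodic theory.

\begin{lemma}\label{lem:gauss}
Let $Y_\ell:=\sum_{k=1}^\ell(\varphi_k-\E\varphi_k)$. Then
\begin{equation}\label{eq:subg}
 \P(|Y_\ell|>r)\le2e^{-cr^2/V(\ell)}\,,\qquad\E\max_{j\le\ell}Y_j^4\le CV(\ell)^2\,.
\end{equation}
If $\alpha\le1$, then moreover $\Var\big(Y_\ell+\theta\sum_{k=1}^\ell X_k\big)=o(V(\ell))$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local}, $|\partial_jY_\ell|\le C$ and $\sum_j|\partial_jY_\ell|\le C\ell$. Splitting according to whether $|i-j|\le\ell$ gives $\sum_i|\rho(i-j)\partial_iY_\ell|\le CV(\ell)/\ell$. Hence \eqref{eq:conc} applies with $s^2=CV(\ell)$, which is the first bound. It implies $\E Y_\ell^4\le CV(\ell)^2$. Since $V$ is superadditive, the standard dyadic maximal inequality~\cite{Moricz} gives the second bound.

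For the last claim, put $\Xi_j:=\theta+\sum_{k\in\Z}\partial_j\varphi_k$. This sequence is bounded, stationary and centered, so $\E[\Xi_0\Xi_k]\to0$ by mixing. By Lemma~\ref{lem:local},
\[
 \partial_j\Big(Y_\ell+\theta\sum_{k=1}^\ell X_k\Big)=\Xi_j\one_{\{1\le j\le\ell\}}+e_j\,,\qquad\sum_j|e_j|\le C\,.
\]
The quadratic form in \eqref{eq:poincare} is positive semidefinite, so the variance is at most
\[
 C+2\ell\sum_{|k|\le\ell}|\rho(k)|\,\big|\E[\Xi_0\Xi_k]\big|=o(V(\ell))\,.\qedhere
\]
\end{proof}

Since $\bar F'(\beta_+)<0$, \eqref{eq:subg} shows that the sum of $F_k'(\beta_+)$ over a given interval of length $\ell$ is positive with probability at most $2e^{-c\ell^2/V(\ell)}$. Take a union bound over long intervals, and use $|F_k'|\le C$ for short ones. By Borel--Cantelli, almost surely for large $n$,
\begin{equation}\label{eq:R}
 R_n\le C(\log n)^{1/\alpha}\ \text{ if }\alpha<1\,,\qquad R_n\le C\log n\ \text{ if $\rho$ is summable.}
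\end{equation}

\subsection{Long-range correlations}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Let $N:=\lfloor v^*t\rfloor$, fix $H'\in(H,1)$, and set $\cW:=\{n:|n-N|\le N^{H'}\}$. Recall that $2H-1=1-\alpha$.

One has $\Var\sum_{k\le\ell}X_k\sim\sigma^2\ell^{2H}$, so $N^{-H}\sum_{k\le Ns}X_k$ converges to $\sigma W_s$ in finite-dimensional distributions (cf.~\cite{Taqqu}). By Lemma~\ref{lem:gauss} and Kolmogorov's criterion,
\begin{equation}\label{eq:fclt}
 N^{-H}\big(A_{\lfloor Ns\rfloor}-Ns/v^*,\ G_{\lfloor Ns\rfloor}\big)\Rightarrow-\sigma\big(\theta_0W_s,\ \theta_1W_s\big)
\end{equation}
in the uniform topology on $[0,2]$, and the $h$-H\"older seminorm of $z_{2N}$ is tight. Since $z_n(s)=(2N/n)^Hz_{2N}(sn/2N)$, it follows that $\max_{n\in\cW}\|z_n-z_N\|_\infty\to0$ in probability. It also follows that, for large $\Gamma$, all of the $z_n$, $n\in\cW$, lie in $\mathcal K_\Gamma$ with probability close to $1$.

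To the three cases of Theorem~\ref{thm:det}, that is, to $u$, $w$ and BBM, associate respectively the tight random variables
\begin{equation}\label{eq:Upsilon}
 \Upsilon=\frac{z_N(1)^2}{2\kappa}\,,\qquad\frac{z_N(1)^2+\cE(-z_N)}{2\kappa}\,,\qquad\frac{z_N(1)^2+\cE(z_N)}{2\kappa}\,.
\end{equation}
By Lemma~\ref{lem:scaling}, the uniform continuity of $\cE$ on $\mathcal K_\Gamma$, and \eqref{eq:R}, both time thresholds in Theorem~\ref{thm:det} equal
\begin{equation}\label{eq:threshold}
 A_n+\big(\Upsilon+o_\P(1)\big)N^{2H-1}\,,\qquad\text{uniformly in }n\in\cW\,.
\end{equation}

We now pass from times to positions. Let $n_t:=\max\{n:A_n\le t\}$. The increments of $A_n$ lie in $[c,C]$, so $A_{n_t}=t+O(1)$, and \eqref{eq:fclt} gives
\begin{equation}\label{eq:nt}
 n_t-v^*t=-v^*(A_N-N/v^*)+o_\P(N^H)\,.
\end{equation}
Let $\ell:=N^{2H-1}\log N$. By \eqref{eq:subg} and a union bound, with probability tending to $1$, all $n,n'\le2N$ with $|n-n'|\le\ell$ satisfy
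\[
 |A_n-A_{n'}-(n-n')/v^*|\le\ell^H\log N=o(N^{2H-1})\,.
\]
Fix $\epsilon\in(0,\frac12)$ and set $n^\pm:=\lfloor n_t-(v^*\Upsilon\mp\epsilon)N^{2H-1}\rfloor$. With probability tending to $1$ these points lie in $\cW$, and at $n=n^\pm$ the quantity \eqref{eq:threshold} equals
\[
 t\pm\big(\epsilon/v^*+o_\P(1)\big)N^{2H-1}\,.
\]
By Theorem~\ref{thm:det}, in the first two cases the front lies in $[n^-,n^+]$ with probability tending to $1$. In the third case, $\mathsf P^\xi(n^-\le M_t\le n^+)\ge1-2\epsilon$ with probability tending to $1$. As $\epsilon$ is arbitrary, each of $\bar m(t)$, $m(t)$ and $M_t$ equals
\[
 n_t-\big(v^*\Upsilon+o_\P(1)\big)N^{2H-1}\,,
\]
with the corresponding $\Upsilon$. The joint convergence now follows from \eqref{eq:fclt}, \eqref{eq:Upsilon} and \eqref{eq:nt}, since $z_N\Rightarrow-\sigma\theta_1W$ and $\cE$ is continuous on each $\mathcal K_\Gamma$.

It remains to check the properties of the limit. Since $W$ is $h$-H\"older, $\cE(W)<\infty$. If $\cE(W)=0$, then $W_s\le sW_1$ for all $s\in[0,1]$. This has probability zero: the stationary Gaussian process $e^{Hr}W_{e^{-r}}$ is ergodic, and so exceeds $1$ for arbitrarily large $r$. Finally, $\cE$ is continuous in the $h$-H\"older norm, and the support of $W$ in this norm contains the functions $\pm s(1-s)$, which belong to its Cameron--Martin space. At these functions, $\cE(z)-\cE(-z)=\pm\frac13$.
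\end{proof}

\subsection{Summable and borderline correlations}
We first record two estimates. Summing over $j\in[2^r\ell,2^{r+1}\ell)$, $r\ge0$, and using $(x-y)_+\le x^4/y^3$ for $x,y>0$ together with \eqref{eq:subg}, we get
\begin{equation}\label{eq:dyadic}
 \E\max_{\ell\le j\le n}\big(G_j^*-c|\delta|j\big)_+\le\frac C{|\delta|^3}\sum_{r\ge0}\frac{V(2^r\ell)^2}{(2^r\ell)^3}\,.
\end{equation}
Next, by Lemma~\ref{lem:layer}, $\Delta_n$ is a difference of two maxima, each with a unique maximizer. It is therefore $C^1$, with
\[
 \partial_j\Delta_n=\sum_{k=1}^n\big(\partial_jF_k(\beta_k)-\partial_jF_k(\beta^0)\big)\,.
\]
Lemma~\ref{lem:local}, applied to $F_k'$, gives $|\partial_j\Delta_n|\le C\sum_{k=1}^ne^{-c|j-k|}|\beta_k-\beta^0|$. By Young's inequality and \eqref{eq:l2},
\begin{equation}\label{eq:grad}
 \sum_{i,j}|\rho(i-j)\,\partial_i\Delta_n\partial_j\Delta_n|\le\begin{cases}C\Delta_n&\text{if $\rho$ is summable,}\\ C\Delta_n\log n&\text{if }\alpha=1.\end{cases}
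\end{equation}
The same bound holds for $\widetilde\Delta_n$, by reversing the indices.

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:log}}]
(i) By \eqref{eq:subg}, and \eqref{eq:dyadic} with $\ell=\lceil\delta^{-2}\rceil$, the expectation of \eqref{eq:dom} is at most $C\min\{|\delta|^{-1},\sqrt n\}$. Hence $\E\Delta_n\le C\log n$. By \eqref{eq:grad}, the function $\sqrt{1+\Delta_n}$ satisfies \eqref{eq:conc} with $s=C$. Borel--Cantelli then gives $\Delta_n\le C\log n$ almost surely for large $n$, and likewise for $\widetilde\Delta_n$.

Together with \eqref{eq:R}, this shows that all thresholds in Theorem~\ref{thm:det} are $D_n+O(\log n)$. Since $c\le D_{n+1}-D_n\le C$, both fronts and the median are within $C\log t$ of $\max\{n:D_n\le t\}$.

(ii) By the ergodic theorem and $\bar F'(\beta_+)<0$, the sequence $R_n$ is tight. By \eqref{eq:poincare} and \eqref{eq:grad}, $\Var\Delta_n\le C\log n\cdot\E\Delta_n$. In view of Theorem~\ref{thm:det}, it thus suffices to prove
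\begin{equation}\label{eq:mean}
 \E\Delta_n\sim\frac{c_\rho\theta_1^2}{2\kappa}\log^2n\,.
\end{equation}
Let $s(\ell)^2:=2c_\rho\theta_1^2\,\ell\log\ell$. As $\Var\sum_{k\le\ell}X_k\sim2c_\rho\ell\log\ell$, Lemma~\ref{lem:gauss} shows that $G_{\lfloor\ell r\rfloor}/s(\ell)$ converges in law, locally uniformly in $r$, to a standard Brownian motion. For small $\delta\ne0$, let $\ell=\ell(\delta)$ be the large solution of $s(\ell)=|\delta|\ell$. Then
\[
 s(\ell)\sim4c_\rho\theta_1^2\,|\delta|^{-1}\log(1/|\delta|)\qquad\text{as }\delta\to0\,.
\]

For $\delta<0$, the integrand $I_n(\delta)$ of $\Delta_n$ at $\beta=\beta^*+\delta$ is $\max_{j\le n}(-G_j(\beta))-(-G_n(\beta))_+$. As in \eqref{eq:taylor}, the process $-G_{\lfloor\ell r\rfloor}(\beta)/s(\ell)$ converges, as $\delta\to0$, to a Brownian motion with drift $-\kappa$, whose supremum has mean $1/(2\kappa)$. For each fixed $L$, the maximum over $r\le L$ is uniformly integrable by \eqref{eq:subg}. By \eqref{eq:dyadic}, the indices $j\ge L\ell$, including the term $(-G_n(\beta))_+$, contribute at most $\epsilon_Ls(\ell)$ to the mean, where $\epsilon_L\to0$ as $L\to\infty$. Therefore
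\begin{equation}\label{eq:heavy}
 \E I_n(\delta)\sim\frac{s(\ell)}{2\kappa}\sim\frac{2c_\rho\theta_1^2}{\kappa}\,\frac{\log(1/|\delta|)}{|\delta|}\qquad\text{as $\delta\to0$ and $n/\ell\to\infty$.}
\end{equation}
The same holds for $\delta>0$, using the reversed sums $G_n(\beta)-G_{n-j}(\beta)$.

One has $n/\ell\ge c\log n$ whenever $|\delta|\ge n^{-1/2}\log n$. By \eqref{eq:dom} and \eqref{eq:subg}, smaller values of $|\delta|$ contribute $O(\log^{3/2}n)$ to $\E\Delta_n$. By \eqref{eq:dyadic}, for any fixed $\delta_0>0$ the values $|\delta|\ge\delta_0$ contribute $O(1)$. Integrating \eqref{eq:heavy} over $n^{-1/2}\log n\le|\delta|\le\delta_0$, and then letting $\delta_0\to0$, gives \eqref{eq:mean}.
\end{proof}

\section{Extensions}\label{sec:ext}

The Gaussian structure was used only to study the walk $(G_j)$ and to convert times into positions. For arrival times, we obtain a criterion for the logarithmic delay, and a limit law, in general ergodic environments.

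\begin{theorem}\label{thm:ergodic}
Let $\xi$ be stationary and ergodic under integer shifts, and satisfy \eqref{eq:vel}. Then
\[
 \tau(n)-\bar\tau(n)=\Delta_n+O_\P\big(\log n+\sqrt{\Delta_n\log n}\big)\,.
\]
In particular, $(\tau(n)-\bar\tau(n))/\log n$ is tight if and only if $\Delta_n/\log n$ is tight.

Suppose in addition that, for some $H\in(\frac12,1)$, one has $\E\max_{j\le n}|G_j|\le Cn^H$ and $z_n\Rightarrow Z$ in $C[0,1]$. Then
\[
 \frac{\tau(n)-\bar\tau(n)}{n^{2H-1}}\Rightarrow\frac{\cE(-Z)}{2\kappa}\,.
\]
\end{theorem}

\begin{proof}
The ergodic theorem, applied to the shift and to its inverse, shows that $R_n$ is tight, because $\bar F'(\beta_+)<0$. The first two claims then follow from Theorem~\ref{thm:det}.

For the last one, decompose $[0,1]$ dyadically from each endpoint. By stationarity, the smallest $\Gamma$ with $z_n\in\mathcal K_\Gamma$ has expectation at most $C\sum_{r\ge0}2^{-r(H-h)}<\infty$. Since $\omega_n\to0$ almost surely, we conclude by Lemma~\ref{lem:scaling} and the continuity of $\cE$ on the closed sets $\mathcal K_\Gamma$.
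\end{proof}

When \eqref{eq:vel} fails, Theorem~\ref{thm:det} remains valid, but $R_n$ need no longer be negligible. We make no claim about the size of the delay in that regime.

\appendix
\section{}\label{app}

Here we prove Lemma~\ref{lem:barrier}. We first claim that there are an integer $\ell_0$ and $q>0$ with the following property. For any block of $\ell\ge\ell_0$ consecutive variables, and any starting point $z\in[\frac23\sqrt\ell,9\sqrt\ell]$, the walk with these increments stays in $[0,10\sqrt\ell]$ and ends in $[2\sqrt\ell,3\sqrt\ell]$ with probability at least $q$.

Suppose not, and take counterexamples with $\ell\to\infty$ whose probabilities tend to $0$. Along a subsequence, $z/\sqrt\ell\to z_0\in[\frac23,9]$, and the total variance divided by $\ell$ converges to some $s\in(0,\infty)$. The third moment bound gives Lindeberg's condition. By the invariance principle for triangular arrays, the lower limit of the probabilities is at least the probability that a Brownian motion started at $z_0$ stays in $(0,10)$ up to time $s$ and ends in $(2,3)$. This is positive, a contradiction.

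Now let $n\ge3\ell_0$, and let $j\ge1$ be the largest integer for which $L:=n-2(2^j-1)\ell_0\ge2^{j-1}\ell_0$. Then $L<3\cdot2^j\ell_0$. Split $\{1,\dots,n\}$ into consecutive blocks of lengths
\[
 \ell_0,\ 2\ell_0,\ \dots,\ 2^{j-1}\ell_0,\ L,\ 2^{j-1}\ell_0,\ \dots,\ 2\ell_0,\ \ell_0\,.
\]
There are at most $C\log n$ blocks, and adjacent lengths differ by a factor of at most $6$. The block containing $k$ has length at most $3(\ell_0+d_k)$.

Start the walk at $\sqrt{\ell_0}$, and apply the claim to each block in turn. This is possible because the target interval of each block lies in the allowed starting interval of the next. With probability at least $q^{C\log n}$, for all $k$,
\[
 0\le\sqrt{\ell_0}+\sum_{i\le k}Y_i\le10\sqrt{3(\ell_0+d_k)}\,.
\]
This proves the lemma for $n\ge3\ell_0$, once $K$ is large. For $n<3\ell_0$, Kolmogorov's inequality shows that the probability in question is at least $\frac12$ for large $K$. \qed

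\end{document}
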